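\documentclass{amsart}

\usepackage{amssymb}

\newcommand{\glie}{\mathfrak{g}}
\newcommand{\hlie}{\mathfrak{h}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Gm}{\mathbf{G}_m}
\newcommand{\Aff}{\mathbf{A}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\gcr}{$G$-cr}

\newtheorem{theorem}{Theorem}
\newtheorem{lem}[theorem]{Lemma}

\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}

\begin{document}

\title[Completely reducible Lie subalgebras: a short proof]
{A short proof of McNinch's theorem on completely reducible Lie subalgebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Consider a connected reductive group $G$ over an algebraically closed
  field. G.~McNinch characterized the $G$-completely reducible
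  subalgebras of $\Lie(G)$ by closed orbits, and showed that the Lie
  algebra of a $G$-completely reducible subgroup is one of them. We
  give a short proof, valid in every characteristic. The second
  assertion is derived from the Bruhat decomposition and the
  parallelogram law; the first also uses the classical Hilbert--Mumford
  criterion. Buildings, reduction to Levi subgroups and the theory of
  $S$-instability are not needed.
\end{abstract}

\maketitle

\section{Introduction}

Fix an algebraically closed field $K$ of any characteristic and a
connected reductive $K$-group $G$, with Lie algebra $\glie$. Following
J-P.~Serre \cite{serre}, a closed subgroup $H \subset G$ is called
$G$-completely reducible, or \gcr, if each parabolic subgroup
containing $H$ has a Levi factor containing $H$. For $G=\GL(V)$ this
amounts to the semisimplicity of the $H$-module $V$.

G.~McNinch \cite{mcninch} carried the notion over to Lie algebras: a
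subalgebra $\hlie \subset \glie$ is \gcr\ if each parabolic subgroup
$P$ with $\hlie \subset \Lie(P)$ has a Levi factor $L$ with $\hlie
\subset \Lie(L)$. He obtained the following theorem, which is related
to R.~Richardson's work on conjugacy classes of tuples
\cite{richardson} and to B.~Martin's theorem on normal subgroups
\cite{martin}. Our purpose is to simplify its proof.

\begin{theorem}[McNinch]
  \label{theorem:main}
  For $G$ as above, the following hold.
  \begin{enumerate}
  \item A Lie subalgebra $\hlie \subset \glie$ with basis
    $X_1,\dots,X_d$ is \gcr\ exactly when the tuple $(X_1,\dots,X_d)$
    has a closed $\Ad(G)$-orbit in $\bigoplus^d \glie$.
  \item The Lie algebra of every closed \gcr\ subgroup $H \subset G$
    is \gcr.
  \end{enumerate}
\end{theorem}

The proof in \cite{mcninch} reduces to a Levi subgroup by means of the
spherical building. It then applies the theory of G.~Kempf
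\cite{kempf} and G.~Rousseau \cite{rousseau} to the boundary $S$ of
the orbit, and compares the measures of $S$-instability attached to
different bases of $\hlie$. The shortest earlier proof known to us is
that of M.~Bate, B.~Martin, G.~R\"ohrle and R.~Tange \cite{bmrt}. Our
argument for (1) is theirs \cite[Theorems 3.3 and 5.26]{bmrt}, in
condensed form. They obtain (2) from an optimal parabolic subgroup
attached to $\hlie$ \cite[Theorem 5.27 and Example 5.29]{bmrt}, whose
construction rests on their theory of uniform $S$-instability
\cite[\S4]{bmrt}. An extension to arbitrary fields, using buildings,
is given in \cite[\S3]{bbmrv}.

The simplification offered here concerns (2), which is the harder
part. Both \cite{mcninch} and \cite{bmrt} construct a canonical
parabolic subgroup witnessing that $\hlie$ is not \gcr. To do so they
optimize an order of contact with $S$, over those cocharacters along
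which the tuple has a limit. We show that no such witness is needed.
We replace the tuple by a single non-zero vector $v$, fixed by
$C_G(H)$, whose $H$-orbit is sent to $0$ by some cocharacter. From
then on $\hlie$, $S$ and the condition on limits are all discarded,
and a direct argument (Lemma \ref{lem:contract}) shows that no such
$v$ exists when $H$ is \gcr. This proof of (2) uses only textbook
facts about algebraic groups; it depends neither on (1) nor on the
Hilbert--Mumford criterion.

The individual devices have earlier sources. The map producing $v$ is
that of \cite[Lemma 1.1]{kempf}. Choosing a shortest cocharacter is
the idea of Kempf and Rousseau, extended to sets of vectors by
W.~Hesselink \cite{hesselink}; Lemma \ref{lem:contract} could be
deduced from Hesselink's results, but we prove it in full. Conjugating
such a cocharacter into the centralizer of a \gcr\ subgroup is
familiar from work on Luna's criterion for closed orbits; cf.\
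\cite{bgm}.

\section{Preliminaries}

Subgroups and orbits carry their reduced structure, and $G$-modules
are rational and finite dimensional. An orbit $Gv$ is open in its
closure, and the orbit map $G \to Gv$ is open, whether or not it is
separable \cite[2.3.3 and 5.3.2]{springer}.

\subsection{Cocharacters and parabolic subgroups}
\label{sub:cochar}

Let $\lambda:\Gm \to G$ be a cocharacter and $V$ a $G$-module. Denote
by $V(\lambda;i)$ the subspace on which $\lambda(t)$ acts as $t^i$,
and put
\begin{equation*}
  V(\lambda;{\ge}n) = \bigoplus_{i \ge n} V(\lambda;i).
\end{equation*}
The limit $\lim_{t \to 0}\lambda(t)v$ exists precisely for $v \in
V(\lambda;{\ge}0)$, and it is then the component of $v$ in
$V(\lambda;0)$. We say that $\lambda$ \emph{contracts} a subset
$\Omega \subset V$ if this limit is $0$ for all $v \in \Omega$, that
is, if $\Omega \subset V(\lambda;{\ge}1)$.

Let $P(\lambda)$ be the group of those $g \in G$ for which $\lim_{t
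  \to 0}\lambda(t)g\lambda(t)^{-1}$ exists in $G$, and let
$Z(\lambda)$ be the centralizer of the image of $\lambda$. We use the
following standard facts; see \cite[8.4.5 and 13.4.2]{springer} and
\cite[14.12, 14.19 and 14.21]{borel}.
\begin{enumerate}
\item[(a)] The groups $P(\lambda)$ are exactly the parabolic subgroups
  of $G$. The Levi factors of $P(\lambda)$ are the groups
  $pZ(\lambda)p^{-1} = Z(p\lambda p^{-1})$ with $p \in P(\lambda)$.
\item[(b)] $\Lie P(\lambda) = \glie(\lambda;{\ge}0)$ and $\Lie
  Z(\lambda) = \glie(\lambda;0)$.
\item[(c)] The big cell $P(\lambda)P(-\lambda)$ is open in $G$. If the
  image of $\lambda$ lies in the maximal torus $T$, the Bruhat
  decomposition gives $G = P(\lambda)N_G(T)P(\lambda)$.
\item[(d)] $P(\lambda)$ stabilizes each $V(\lambda;{\ge}n)$.
\end{enumerate}
For (d), let $t \to 0$ in the identity $t^{-n}\lambda(t)pv =
(\lambda(t)p\lambda(t)^{-1})\,t^{-n}\lambda(t)v$.

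\subsection{Closed orbits}

The one result of invariant theory that we quote is the classical
existence statement below; see \cite[Theorem 1.4]{kempf}. It is used
only for one implication in part (1) of Theorem \ref{theorem:main}.

\begin{theorem}[Hilbert--Mumford criterion]
  \label{theorem:hm}
  If a vector $v$ of a $G$-module has a non-closed orbit, then for
  some cocharacter $\lambda$ the limit $\lim_{t \to 0}\lambda(t)v$
  exists and lies outside $Gv$.
\end{theorem}

The next lemma and its proof are a form of \cite[Theorem 3.3]{bmrt},
where a case in characteristic $0$ is credited to H.~Kraft and
J.~Kuttler.

\begin{lem}
  \label{lem:limit}
  Let $V$ be a $G$-module, let $v \in V(\lambda;{\ge}0)$, and put $v_0
  = \lim_{t \to 0}\lambda(t)v$. Then $v_0 \in Gv$ if and only if $v
  \in pV(\lambda;0)$ for some $p \in P(\lambda)$.
\end{lem}

\begin{proof}
  If $v = pv'$ with $p \in P(\lambda)$ and $v' \in V(\lambda;0)$, then
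  $\lambda(t)v = \lambda(t)p\lambda(t)^{-1}v'$ tends to a point of
  $Gv' = Gv$.

  Conversely, let $v_0 \in Gv$. By (c), the set
  $P(\lambda)P(-\lambda)v_0$ is an open neighborhood of $v_0$ in $Gv$,
  so it contains $\lambda(t)v$ for some $t \ne 0$. As $\lambda(t) \in
  P(\lambda)$, we can write $v = pqv_0$ with $p \in P(\lambda)$ and $q
  \in P(-\lambda)$. Now (d) gives
  \begin{equation*}
    p^{-1}v = qv_0 \in V(\lambda;{\ge}0) \cap V(-\lambda;{\ge}0)
    = V(\lambda;0). \qedhere
  \end{equation*}
\end{proof}

\subsection{Complete reducibility and contraction}

\begin{lem}
  \label{lem:contract}
  Let $H \subset G$ be a \gcr\ subgroup, and let $\Omega$ be an
  $H$-stable subset of a $G$-module $V$. If some cocharacter of $G$
  contracts $\Omega$, then so does some cocharacter of $C_G(H)$.
\end{lem}

\begin{proof}
  Fix a maximal torus $T$, with cocharacter lattice $X_*(T)$. Give $E
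  = X_*(T) \otimes \R$ a Euclidean inner product which is invariant
  under the Weyl group and rational on $X_*(T)$. Call a pair
  $(\lambda,n) \in X_*(T) \times \Z_{>0}$ \emph{admissible} if
  $g\Omega \subset V(\lambda;{\ge}n)$ for some $g \in G$. Such pairs
  exist by hypothesis, since every cocharacter is conjugate into $T$.

  The ratio $\norm{\lambda}/n$ attains a minimum on the admissible
  pairs. Indeed, the inclusion $g\Omega \subset V(\lambda;{\ge}n)$
  says that $\lambda/n$ lies in the rational polyhedron
  \begin{equation*}
    \{x \in E \mid \langle \chi,x \rangle \ge 1
    \text{ for each $T$-weight $\chi$ occurring in a vector of $g\Omega$}\}.
  \end{equation*}
  As $V$ has finitely many weights, only finitely many polyhedra
  arise. Each non-empty one has a shortest vector, and this vector is
  rational, being the orthogonal projection of $0$ onto the affine
  span of a face.

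  Let $(\lambda,n)$ realize the minimum. Replacing $\Omega$ by
  $g\Omega$ and $H$ by $gHg^{-1}$, we may assume that $\Omega \subset
  V(\lambda;{\ge}n)$. We claim that $H \subset P(\lambda)$. Given $h
  \in H$, use (c) to write $h = pwq$ with $p,q \in P(\lambda)$ and $w
  \in N_G(T)$, and put $\lambda' = w\lambda w^{-1} \in X_*(T)$. Since
  $h\Omega = \Omega$, (d) gives
  \begin{equation*}
    p^{-1}\Omega = wq\Omega \subset
    V(\lambda;{\ge}n) \cap V(\lambda';{\ge}n)
    \subset V(\lambda+\lambda';{\ge}2n).
  \end{equation*}
  So $(\lambda+\lambda',2n)$ is admissible, and
  $\norm{\lambda+\lambda'} \ge 2\norm{\lambda}$ by minimality. As
  $\norm{\lambda'} = \norm{\lambda}$, the parallelogram law forces
  $\lambda' = \lambda$. Thus $w \in Z(\lambda)$ and $h \in
  P(\lambda)$, as claimed.

  Since $H$ is \gcr, (a) provides $r \in P(\lambda)$ such that $\mu =
  r\lambda r^{-1}$ centralizes $H$. By (d) we have $V(\mu;{\ge}n) =
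  rV(\lambda;{\ge}n) = V(\lambda;{\ge}n)$, so $\mu$ contracts
  $\Omega$.
\end{proof}

\section{Proof of the main theorem}

Let $\hlie \subset \glie$ be a subalgebra of dimension $d$. View a
basis $\X = (X_1,\dots,X_d)$ of $\hlie$ as a vector of the $G$-module
$Y = \bigoplus^d \glie$, and let
\begin{equation*}
  S = \overline{G\X} \smallsetminus G\X,
\end{equation*}
a closed $G$-stable subset of $Y$. Let $\lambda$ be a cocharacter of
$G$. By (b), we have $\X \in Y(\lambda;{\ge}0)$ if and only if $\hlie
\subset \Lie P(\lambda)$, and $\X \in pY(\lambda;0)$ if and only if
$\hlie \subset \Lie(pZ(\lambda)p^{-1})$. In view of (a), Lemma
\ref{lem:limit} therefore yields
\begin{equation}
  \label{eq:dictionary}
  \begin{array}{c}
    \lim_{t \to 0}\lambda(t)\X \text{ exists} \\
    \text{and lies in } S
  \end{array}
  \iff
  \begin{array}{c}
    \hlie \subset \Lie P(\lambda), \text{ but } \hlie \not\subset \Lie(L) \\
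    \text{for every Levi factor $L$ of } P(\lambda).
  \end{array}
  \tag{$*$}
\end{equation}
Note that the right side does not involve the basis.

\begin{proof}[Proof of part (1) of Theorem \ref{theorem:main}]
  By (a), some $\lambda$ satisfies the right side of
  \eqref{eq:dictionary} exactly when $\hlie$ is not \gcr. By Theorem
  \ref{theorem:hm}, some $\lambda$ satisfies the left side exactly
  when $G\X$ is not closed.
\end{proof}

\begin{proof}[Proof of part (2) of Theorem \ref{theorem:main}]
  Suppose that $H$ is \gcr\ while $\hlie = \Lie(H)$ is not, and choose
  $\lambda$ satisfying the right side of \eqref{eq:dictionary}. For $h
  \in H$, the tuple $h\X$ is a basis of $\hlie$ with the same orbit as
  $\X$. Applying \eqref{eq:dictionary} to this basis, we get
  \begin{equation*}
    \lim_{t \to 0}\lambda(t)h\X \in S \quad \text{for all } h \in H.
  \end{equation*}

  Take a polynomial function on $Y$ which vanishes on $S$ but not at
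  $\X$. Its $G$-translates all have the same degree, so they span a
  finite dimensional $G$-module $M$. Evaluation of functions defines a
  $G$-equivariant morphism $F:Y \to M^*$ which vanishes on $S$, and $v
  = F(\X)$ is non-zero. Applying $F$ to the limits above shows that
  $\lambda$ contracts $Hv$.

  By Lemma \ref{lem:contract}, some cocharacter of $C_G(H)$ contracts
  $v$. But $C_G(H)$ acts trivially on $\Lie(H)$, so it fixes $\X$ and
  hence $v$. Thus $v = 0$, a contradiction.
\end{proof}

\begin{rem}
  The same argument proves Martin's theorem that a closed normal
  subgroup $N$ of a \gcr\ subgroup $H$ is \gcr\ (\cite{martin},
  \cite[Theorem 3.10]{bmr}). Embed $G$ in some $\GL(W)$, let $G$ act
  on $A = \End(W)$ by conjugation, and take for $\X$ a basis of the
  linear span of $N$ in $A$. Since $P(\lambda) = G \cap
  A(\lambda;{\ge}0)$ and $Z(\lambda) = G \cap A(\lambda;0)$, the
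  equivalence \eqref{eq:dictionary} holds with $N$, $P(\lambda)$ and
  $L$ in place of $\hlie$, $\Lie P(\lambda)$ and $\Lie(L)$. The span
  of $N$ is stable under $H$ and fixed pointwise by $C_G(H)$, so the
  proof of part (2) applies unchanged.
\end{rem}

\begin{thebibliography}{BBMRV23}

\bibitem[BBMRV23]{bbmrv}
  M.~Bate, S.~B\"ohm, B.~Martin, G.~R\"ohrle, and L.~Voggesberger,
  \emph{Complete reducibility for Lie subalgebras and semisimplification},
  Eur. J. Math. \textbf{9} (2023), Paper No.~116.

\bibitem[BGM19]{bgm}
  M.~Bate, H.~Geranios, and B.~Martin,
  \emph{Orbit closures and invariants},
  Math. Z. \textbf{293} (2019), 1121--1159.

\bibitem[BMR05]{bmr}
  M.~Bate, B.~Martin, and G.~R\"ohrle,
  \emph{A geometric approach to complete reducibility},
  Invent. Math. \textbf{161} (2005), 177--218.

\bibitem[BMRT13]{bmrt}
  M.~Bate, B.~Martin, G.~R\"ohrle, and R.~Tange,
  \emph{Closed orbits and uniform $S$-instability in geometric invariant theory},
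  Trans. Amer. Math. Soc. \textbf{365} (2013), 3643--3673; arXiv:0904.4853.

\bibitem[Bor91]{borel}
  A.~Borel,
  \emph{Linear algebraic groups}, 2nd ed.,
  Grad. Texts in Math., vol.~126, Springer, 1991.

\bibitem[Hes78]{hesselink}
  W.~H. Hesselink,
  \emph{Uniform instability in reductive groups},
  J. Reine Angew. Math. \textbf{303/304} (1978), 74--96.

\bibitem[Kem78]{kempf}
  G.~R. Kempf,
  \emph{Instability in invariant theory},
  Ann. of Math. (2) \textbf{108} (1978), 299--316.

\bibitem[Mar03]{martin}
  B.~Martin,
  \emph{A normal subgroup of a strongly reductive subgroup is strongly reductive},
  J. Algebra \textbf{265} (2003), 669--674.

\bibitem[McN07]{mcninch}
  G.~McNinch,
  \emph{Completely reducible Lie subalgebras},
  Transform. Groups \textbf{12} (2007), 127--135.

\bibitem[Ric88]{richardson}
  R.~W. Richardson,
  \emph{Conjugacy classes of $n$-tuples in Lie algebras and algebraic groups},
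  Duke Math. J. \textbf{57} (1988), 1--35.

\bibitem[Rou78]{rousseau}
  G.~Rousseau,
  \emph{Immeubles sph\'eriques et th\'eorie des invariants},
  C. R. Acad. Sci. Paris S\'er. A \textbf{286} (1978), 247--250.

\bibitem[Ser05]{serre}
  J-P.~Serre,
  \emph{Compl\`ete r\'eductibilit\'e},
  S\'eminaire Bourbaki, Exp.~932, Ast\'erisque \textbf{299} (2005), 195--217.

\bibitem[Spr98]{springer}
  T.~A. Springer,
  \emph{Linear algebraic groups}, 2nd ed.,
  Progr. Math., vol.~9, Birkh\"auser, 1998.

\end{thebibliography}

\end{document}
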